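\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\innerp}[1]{\langle {#1} \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\argmin}[1]{\mathop{\rm argmin}\limits_{#1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A moment proof of the strong RIP]{A moment proof of the strong restricted isometry property, with an application to phaseless compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voroninski and Xu proved that a Gaussian matrix with $O(k\log(en/k))$ rows has the strong restricted isometry property (SRIP), and that this property lets $\ell_1$ minimization recover $k$-sparse real signals from phaseless measurements. We give short, self-contained proofs of both theorems. The two sides of the SRIP come from a single moment inequality, applied to a Gram matrix and to its inverse. The argument needs the moments of a chi-square variable and Markov's inequality, and it uses no nets, concentration of measure, order statistics or known singular value estimates. Our proof of the recovery theorem also covers the case of equality in its hypothesis.
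\end{abstract}

\maketitle

\section{Introduction}

The restricted isometry property (RIP) of Cand\`es and Tao \cite{CanTao05} asks a matrix to preserve the lengths of sparse vectors up to constant factors. Its strong form (SRIP), due to Voroninski and Xu \cite{VX}, asks that this remain true when an adversary deletes half of the rows. The purpose of this note is to prove the SRIP for Gaussian matrices by a direct computation of moments.

The property comes from {\em phaseless compressed sensing}. One observes the entrywise absolute values $\abs{Ax_0}$, where $A\in\R^{m\times n}$ is known and $x_0\in\R^n$ has at most $k$ nonzero entries, and one solves
\begin{equation}\label{eq:l1}
\min_{x\in\R^n}\|x\|_1\quad\mbox{subject to}\quad \abs{Ax}=\abs{Ax_0}.
\end{equation}
For every feasible $x$, the vector $Ax$ agrees with $Ax_0$ or with $-Ax_0$ in at least half of its entries. Starting from this observation, Voroninski and Xu showed that the SRIP makes $\pm x_0$ the only solutions of \eqref{eq:l1}, and that $O(k\log(en/k))$ Gaussian rows suffice for the SRIP.

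Their proof of the Gaussian theorem combines a lower bound for expected order statistics, concentration for Lipschitz functions, the ordinary RIP, and a covering argument in the manner of \cite{BDDW}. Han and Xu \cite{HanXu} refined this method to allow any fraction of erasures. A second approach takes a union bound over the sets of surviving rows. With the usual concentration estimates it tolerates only a small fraction of erasures \cite{DLBB,FicMix,BanMix}. Wang \cite{Wang} removed this restriction for Gaussian frames, and his argument, with a further union bound over supports, is the shortest earlier route to the SRIP that we know. It has three parts: a small ball estimate for one vector, a net on the sphere, and a separately established bound on the largest singular value, which controls the passage from the net to the sphere. One could instead quote tail bounds derived from the joint density of the Wishart eigenvalues \cite{ChenDon}, or use empirical process theory as in \cite{KolMen}, but the work is then done inside those tools.

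Here all of these ingredients are replaced by one inequality. If $M$ is a random positive semidefinite $s\times s$ matrix whose law is rotation invariant, then
\begin{equation}\label{eq:intro}
\E\|M\|^p\leq\binom{s+p}{p}\,\E M_{11}^p .
\end{equation}
For a Gaussian Gram matrix $W$, both $W_{11}$ and $1/(W^{-1})_{11}$ are scaled chi-square variables. So $M=W$ gives the upper half of the SRIP and $M=W^{-1}$ gives the lower half, and neither half depends on the other. With $p$ proportional to $m$, Markov's inequality is strong enough to pay for all $2^m$ sets of rows.

We prove \eqref{eq:intro} by testing $M$ on a random vector, which is an old device \cite{Dixon}. The closest precedent is the work of Sankar, Spielman and Teng \cite[Section 3]{SST}, who test the inverse of a square Gaussian matrix on a random vector and reduce to the distance from one row to the span of the others. Bounds for maxima by high moments, in far more general settings, are given by Barvinok \cite{Barvinok} and Bahmani \cite{Bahmani}. Our contribution is to observe that this device, applied to high moments of $W$ and $W^{-1}$, gives the whole SRIP. For the recovery theorem we keep the reduction of \cite{VX}. Where that paper quotes the sharp RIP theorem of Cai and Zhang \cite{CaiZhang}, we give a condensed probabilistic version of their argument.

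Section 2 states the two theorems, and Section 3 collects the elementary facts we need. Section 4 proves \eqref{eq:intro} and applies it to Gaussian matrices. The theorems are proved in Section 5, and Section 6 discusses the scope of the method.

\section{Main results}

Write $A=[a_1,\ldots,a_m]^\top\in\R^{m\times n}$ and $[m]:=\{1,\ldots,m\}$. For $I\subseteq[m]$, let $A_I$ consist of the rows of $A$ indexed by $I$. A vector is $s$-sparse if at most $s$ of its entries are nonzero.

\begin{defi}[\cite{VX}]
The matrix $A$ has the SRIP of order $s$ and levels $\theta_-,\theta_+\in(0,2)$ if
\[
\theta_-\|x\|_2^2\leq\|A_Ix\|_2^2\leq\theta_+\|x\|_2^2
\]
for every $s$-sparse $x\in\R^n$ and every $I\subseteq[m]$ with $\abs{I}\geq m/2$.
\end{defi}

As in \cite{CaiZhang}, an order that is not an integer is rounded up. The first result is \cite[Theorem 2.1]{VX} with explicit constants.

\begin{theo}\label{th:SRIP}
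Let $A\in\R^{m\times n}$ have independent ${\mathcal N}(0,1/m)$ entries, and let $1\leq s\leq n$ be an integer. If $m\geq 400\,s\log(en/s)$, then with probability at least $1-e^{-m/100}$ the matrix $A$ has the SRIP of order $s$ and levels
\[
\theta_-=2^{-12},\qquad \theta_+=15/8 .
\]
In particular, for $t>1$ and $1\leq k\leq n$, the same conclusion holds with order $tk$ whenever $m\geq 800\,tk\log(en/k)$.
\end{theo}

For $n\geq2k$ the last bound is $O(tk\log(n/k))$, which is how it is written in \cite{VX}. The factor $e$, which also appears in the proof there, is needed when $k$ is close to $n$. The second result is \cite[Theorem 2.2]{VX}.

\begin{theo}\label{th:rec}
Let $t>1$, and let $A\in\R^{m\times n}$ have the SRIP of order $tk$ and levels $\theta_-,\theta_+$, where
\begin{equation}\label{eq:t}
t\geq\max\left\{\frac{1}{2\theta_--\theta_-^2},\ \frac{1}{2\theta_+-\theta_+^2}\right\}.
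\end{equation}
Then every $k$-sparse $x_0\in\R^n$ satisfies
\[
\argmin{x\in\R^n}\{\|x\|_1:\ \abs{Ax}=\abs{Ax_0}\}=\{\pm x_0\}.
\]
\end{theo}

The levels in Theorem \ref{th:SRIP} satisfy \eqref{eq:t} with $t=2^{12}$. Hence \eqref{eq:l1} recovers all $k$-sparse signals up to sign from $m=O(k\log(en/k))$ Gaussian measurements, with probability at least $1-e^{-m/100}$.

\begin{remark}
The theorem of \cite{CaiZhang} quoted in \cite{VX} assumes a strict inequality, so it does not directly cover equality in \eqref{eq:t}. We treat that case separately at the end of Section 5. Also, \eqref{eq:t} implies $t>1$ unless $\theta_-=\theta_+=1$. The value $t=1$ has to be excluded, as $A=[1\ \ 1]$ with $k=1$ shows.
\end{remark}

\begin{remark}
The erasure robust Johnson--Lindenstrauss lemma of \cite{VX} follows from the case $n=s=1$ of Theorem \ref{th:SRIP}. Indeed, for fixed $x\neq0$ the vector $Ax/\|x\|_2$ is an $m\times1$ Gaussian matrix. Let $Q\subset\R^n$ be finite and $m\geq\max\{400,200\log\abs{Q}\}$. By a union bound over pairs, with probability at least $1/2$ we have
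\[
2^{-12}\|u-v\|_2^2\leq\|A_I(u-v)\|_2^2\leq\tfrac{15}{8}\|u-v\|_2^2
\]
for all $u,v\in Q$ and all $I$ with $\abs{I}\geq m/2$.
\end{remark}

\section{Preliminaries}

We write $\|M\|$ for the operator norm of a matrix. For a vector $h$, we write $h_T$ for the vector that equals $h$ on $T$ and vanishes elsewhere.

\medskip
{\bf Chi-square moments.}
The variable $\chi^2_d$ has density proportional to $y^{d/2-1}e^{-y/2}$, so $\E(\chi_d^2)^q=2^q\,\Gamma(d/2+q)/\Gamma(d/2)$ for $q>-d/2$. For a positive integer $p$ this reads
\begin{equation}\label{eq:chi}
\E(\chi^2_d)^p=\prod_{j=0}^{p-1}(d+2j),\qquad
\E(\chi^2_d)^{-p}=\prod_{j=1}^{p}\frac1{d-2j},
\end{equation}
where the second formula requires $d>2p$.

\medskip
{\bf Gaussian Gram matrices.}
Let $G$ be an $N\times s$ matrix with independent ${\mathcal N}(0,1/m)$ entries, where $N\geq s$. Then $W:=G^\top G$ is almost surely invertible, and
\begin{equation}\label{eq:entry}
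mW_{11}\sim\chi^2_N,\qquad \frac{m}{(W^{-1})_{11}}\sim\chi^2_{N-s+1}.
\end{equation}
The first statement is immediate. For the second, Cramer's rule writes $1/(W^{-1})_{11}$ as a ratio of two Gram determinants, that is, of two squared volumes. This ratio is the squared distance from the first column of $G$ to the span of the other columns. Given those columns, it is the squared length of the projection of a Gaussian vector onto a fixed subspace of dimension $N-s+1$.

\medskip
{\bf Random sparsification.}
The next lemma is needed only for Theorem \ref{th:rec}. It is a form of the convex sparse decomposition of \cite{CaiZhang,XuXu}, and we prove it by Madow's systematic sampling \cite{Madow}.

\begin{lem}\label{le:sparse}
Let $k<s$ be integers, let $T\subseteq[n]$ with $\abs{T}\leq k$, and let $h\in\R^n$ with $h_{T^c}\neq0$. There are a fixed set $H\supseteq T$, a random set $R\supseteq H$ with $\abs{R}\leq s$, and a random vector $z$ supported in $R$, such that
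\[
z_H=h_H,\qquad \E z=h,\qquad \E\|z\|_2^2\leq\|h_H\|_2^2+\frac{\|h_{T^c}\|_1^2}{s-k}.
\]
\end{lem}

\begin{proof}
Put $\tau:=\|h_{T^c}\|_1/(s-k)$. Let $\pi_i:=1$ for $i\in T$ and $\pi_i:=\min\{1,\abs{h_i}/\tau\}$ for $i\notin T$. Since $\sum_i\pi_i\leq s$, we can lay half-open intervals of lengths $\pi_1,\ldots,\pi_n$ end to end in $[0,s)$. Take $U$ uniform in $[0,1)$, and let $R$ index the intervals that contain one of the $s$ points $U,U+1,\ldots,U+s-1$. Then $\abs{R}\leq s$ and $\PP(i\in R)=\pi_i$.

Set $H:=\{i:\pi_i=1\}$, and let $z_i:=h_i/\pi_i$ for $i\in R$ and $z_i:=0$ otherwise. The first two claims are clear. The third holds because $\E z_i^2=\tau\abs{h_i}$ for $i\notin H$.
\end{proof}

\section{The moment inequality}

The following lemma carries out the passage from one direction to all directions.

\begin{lem}\label{le:moment}
Let $M$ be a random positive semidefinite $s\times s$ matrix such that $v^\top Mv$ has the same law for all unit vectors $v$. Then for every positive integer $p$,
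\[
\E\|M\|^p\leq\binom{s+p}{p}\,\E M_{11}^p .
\]
\end{lem}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\R^s$, independent of $M$. If $v$ is a unit eigenvector for the largest eigenvalue of $M$, then $\|M\|\innerp{g,v}^2\leq g^\top Mg$. Take $p$th moments, conditioning on $M$ on the left and on $g$ on the right:
\[
\E\|M\|^p\cdot\E(\chi_1^2)^p\leq\E M_{11}^p\cdot\E(\chi_s^2)^p .
\]
By \eqref{eq:chi},
\[
\frac{\E(\chi_s^2)^p}{\E(\chi_1^2)^p}=\prod_{j=0}^{p-1}\left(1+\frac{s-1}{2j+1}\right)\leq\prod_{j=0}^{p-1}\left(1+\frac{s}{j+1}\right)=\binom{s+p}{p}.\qedhere
\]
\end{proof}

We now apply it twice.

\begin{lem}\label{le:gram}
Let $m\geq8(s+1)$, $m/2\leq N\leq m$ and $p:=\lceil m/8\rceil$. Let $G$ be an $N\times s$ matrix with independent ${\mathcal N}(0,1/m)$ entries, and let $W:=G^\top G$. Then
\[
\E\|W\|^p\leq\binom{s+p}{p}\left(\frac54\right)^p,\qquad \E\|W^{-1}\|^p\leq\binom{s+p}{p}\,8^p .
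\]
\end{lem}

\begin{proof}
For every orthogonal matrix $O$, the matrix $GO$ has the same law as $G$. So Lemma \ref{le:moment} applies to both $W$ and $W^{-1}$. From $2p\leq m/4+2$ we get $N+2p-2\leq5m/4$ and $N-s+1-2p\geq m/8$. Hence \eqref{eq:chi} and \eqref{eq:entry} give
\[
\E W_{11}^p\leq\left(\frac{N+2p-2}{m}\right)^p\leq\left(\frac54\right)^p,\qquad
\E (W^{-1})_{11}^p\leq\left(\frac{m}{N-s+1-2p}\right)^p\leq8^p.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{th:SRIP} and \ref{th:rec}}

\begin{proof}[Proof of Theorem \ref{th:SRIP}]
For $S\subseteq[n]$ with $\abs{S}=s$ and $I\subseteq[m]$ with $\abs{I}\geq m/2$, let $W_{I,S}$ be the Gram matrix of the columns of $A_I$ indexed by $S$. Since $\|A_Ix\|_2\leq\|Ax\|_2$, the SRIP can fail only if $\|W_{[m],S}\|>15/8$ for some $S$, or $\|W_{I,S}^{-1}\|>2^{12}$ for some $I$ and $S$.

Let $p:=\lceil m/8\rceil$. There are at most $2^m\leq2^{8p}$ sets $I$. By Markov's inequality and Lemma \ref{le:gram}, the probability of failure is at most
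\begin{equation}\label{eq:union}
\binom ns\binom{s+p}{p}\left[\left(\frac{5/4}{15/8}\right)^p+2^{8p}\left(\frac{8}{2^{12}}\right)^p\right]
\leq2\binom ns\binom{s+p}{p}\left(\frac23\right)^p .
\end{equation}
The binomial theorem gives $\binom{s+p}{p}(4/5)^p(1/5)^s\leq1$. Using also $\binom ns\leq(en/s)^s$, $2\cdot5^s\leq e^{3s}$ and $\log(6/5)\geq1/6$, we bound \eqref{eq:union} by
\[
2\cdot5^s\left(\frac{en}{s}\right)^s\left(\frac56\right)^{m/8}\leq\exp\left(4s\log\frac{en}{s}-\frac m{50}\right)\leq e^{-m/100}.
\]
For the last assertion of the theorem take $s=\min\{\lceil tk\rceil,n\}$, which satisfies $k\leq s\leq2tk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rec}]
Put $s:=\lceil tk\rceil>k$ and $\delta:=\sqrt{1-k/s}$. Condition \eqref{eq:t} says that $(1-\theta_\pm)^2\leq1-1/t$, so $\theta_-\geq1-\delta$ and $\theta_+\leq1+\delta$.

Suppose that some $x\neq\pm x_0$ has $\abs{Ax}=\abs{Ax_0}$ and $\|x\|_1\leq\|x_0\|_1$. After replacing $x$ by $-x$ if necessary, the set $I:=\{j:\innerp{a_j,x}=\innerp{a_j,x_0}\}$ has at least $m/2$ elements. The vector $h:=x-x_0$ is nonzero and satisfies $A_Ih=0$, so it is not $s$-sparse. With $T:={\rm supp}(x_0)$, we have
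\begin{equation}\label{eq:cone}
0<\|h_{T^c}\|_1\leq\|x_0\|_1-\|x_T\|_1\leq\|h_T\|_1 .
\end{equation}
Take $H$, $R$ and $z$ from Lemma \ref{le:sparse}, and let $u:=h_H$, which is nonzero by \eqref{eq:cone}. Since $\|h_T\|_1^2\leq k\|u\|_2^2$,
\begin{equation}\label{eq:var}
\E\|z\|_2^2\leq\|u\|_2^2+\frac{\|h_{T^c}\|_1^2}{s-k}\leq\|u\|_2^2+\frac{\|h_{T}\|_1^2}{s-k}\leq\frac{\|u\|_2^2}{\delta^2}.
\end{equation}
The vectors $w_\pm:=u\pm\delta z$ are nonzero and supported in $R$. Moreover $\E\innerp{A_Iu,A_Iz}=\innerp{A_Iu,A_Ih}=0$. Therefore
\begin{equation}\label{eq:chain}
(1-\delta)\,\E\|w_+\|_2^2\leq\E\|A_Iw_+\|_2^2=\E\|A_Iw_-\|_2^2\leq(1+\delta)\,\E\|w_-\|_2^2 .
\end{equation}
Since $\innerp{u,z}=\|u\|_2^2$, the first term of \eqref{eq:chain} minus the last equals $2\delta\,(\|u\|_2^2-\delta^2\,\E\|z\|_2^2)$, which is nonnegative by \eqref{eq:var}. So equality holds throughout \eqref{eq:var} and \eqref{eq:chain}. This is a contradiction unless both $\theta_-=1-\delta$ and $\theta_+=1+\delta$. In particular, the proof is complete when \eqref{eq:t} is strict, which is all that the Gaussian application needs.

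\smallskip
{\em The case of equality.} Let $J:=[m]\setminus I$. Equality in \eqref{eq:chain} gives $\|A_Iw_-\|_2^2=(1+\delta)\|w_-\|_2^2\geq\|Aw_-\|_2^2$ almost surely, so $A_Jw_-=0$ almost surely. If $\abs{I}-1\geq m/2$, the same reasoning applies to $I\setminus\{i\}$ for each $i\in I$ and gives $Aw_-=0$, which is impossible. Hence $\abs{J}+1>m/2$, and the SRIP applies to $J\cup\{i\}$ for each $i\in I$.

It follows that $\innerp{a_i,w_-}^2\geq(1-\delta)\|w_-\|_2^2$ for $i\in I$, and summing gives $\abs{I}\leq(1+\delta)/(1-\delta)$. On the other hand, $n>s$ and any $s$ columns of $A_I$ are linearly independent, so $\abs{I}\geq s\geq\delta^{-2}$. For $\delta\leq1/2$ these bounds would give $4\leq\abs{I}\leq3$. Thus $\delta>1/2$.

Now consider
\[
y:=u+2\delta x_0=\E w_-+\delta(x+x_0).
\]
The first expression shows that $y$ is supported in $H$, and the second that $A_Jy=0$. By \eqref{eq:cone} and equality in \eqref{eq:var}, we have $\|u_T\|_1=\|h_{T^c}\|_1\leq\|x_0\|_1<2\delta\|x_0\|_1$, so $y\neq0$. As $\E z=h$ is not supported in $H$, with positive probability $w_-$ is not supported in $H$ either. Then $y$ and $w_-$ span a plane of vectors that are supported in $R$ and annihilated by $A_J$. For any $i\in I$, this plane contains a nonzero vector orthogonal to $a_i$. That contradicts the SRIP for the rows $J\cup\{i\}$.
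\end{proof}

\section{Discussion and future directions}

The fraction $1/2$ and the level $15/8$ play no special role in the proof of Theorem \ref{th:SRIP}. Suppose that only $\rho m$ rows survive and that we want $\theta_+=1+\epsilon$, where $\rho,\epsilon\in(0,1)$. Take $\eta:=\min\{\rho,\epsilon\}/4$ and $p:=\lceil\eta m\rceil$. For $s+1\leq\rho m/4$ and $\rho m\leq N\leq m$, the proof of Lemma \ref{le:gram} gives the constants $1+\epsilon/2$ and $4/\rho$ in place of $5/4$ and $8$. With $\theta_-:=\rho\,2^{-3-1/\eta}$ and $q:=(1+\epsilon/2)/(1+\epsilon)$, the bound \eqref{eq:union} becomes
\[
2\binom ns\binom{s+p}{p}q^p\leq2\binom ns(1-\sqrt q)^{-s}q^{p/2}.
\]
This is at most $e^{-cm}$ once $m\geq Cs\log(en/s)$, where $c,C>0$ depend only on $\rho$ and $\epsilon$.

We have not optimized the constants. The level $2^{-12}$ is larger than the one produced by the proof in \cite{VX}, which is below $4\cdot10^{-5}$, but the finer analysis of order statistics in \cite{HanXu} does better than ours. It would be interesting to know whether a moment argument can reach the optimal lower level. Our proof also relies on rotation invariance, both in Lemma \ref{le:moment} and in \eqref{eq:entry}. Some assumption on the distribution is unavoidable, since Bernoulli matrices fail the SRIP of order $2$ \cite{VX}, and we leave open how far the method extends to other continuous ensembles.

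\begin{thebibliography}{99}

\bibitem{Bahmani}
S. Bahmani, Variational tail bounds for norms of random vectors and matrices, arXiv:2503.17300.

\bibitem{BanMix}
A. S. Bandeira and D. G. Mixon, Near-optimal phase retrieval of sparse vectors, {\em Wavelets and Sparsity XV}, Proc. SPIE, 2013; arXiv:1308.0143.

\bibitem{BDDW}
R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, A simple proof of the restricted isometry property for random matrices, {\em Constr. Approx.} 28 (2008), 253--263.

\bibitem{Barvinok}
A. Barvinok, Estimating maximum by moments for functions on orbits, arXiv:math/0201020.

\bibitem{CaiZhang}
T. T. Cai and A. Zhang, Sparse representation of a polytope and recovery of sparse signals and low-rank matrices, {\em IEEE Trans. Inform. Theory} 60 (2014), 122--132; arXiv:1306.1154.

\bibitem{CanTao05}
E. J. Cand\`es and T. Tao, Decoding by linear programming, {\em IEEE Trans. Inform. Theory} 51 (2005), 4203--4215.

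\bibitem{ChenDon}
Z. Chen and J. J. Dongarra, Condition numbers of Gaussian random matrices, {\em SIAM J. Matrix Anal. Appl.} 27 (2005), 603--620.

\bibitem{DLBB}
M. A. Davenport, J. N. Laska, P. T. Boufounos and R. G. Baraniuk, A simple proof that random matrices are democratic, technical report, 2009.

\bibitem{Dixon}
J. D. Dixon, Estimating extremal eigenvalues and condition numbers of matrices, {\em SIAM J. Numer. Anal.} 20 (1983), 812--814.

\bibitem{FicMix}
M. Fickus and D. G. Mixon, Numerically erasure-robust frames, {\em Linear Algebra Appl.} 437 (2012), 1394--1407.

\bibitem{HanXu}
B. Han and Z. Xu, Robustness properties of dimensionality reduction with Gaussian random matrices, arXiv:1501.01695.

\bibitem{KolMen}
V. Koltchinskii and S. Mendelson, Bounding the smallest singular value of a random matrix without concentration, {\em Int. Math. Res. Not.} (2015), 12991--13008.

\bibitem{Madow}
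W. G. Madow, On the theory of systematic sampling, II, {\em Ann. Math. Statist.} 20 (1949), 333--354.

\bibitem{SST}
A. Sankar, D. A. Spielman and S.-H. Teng, Smoothed analysis of the condition numbers and growth factors of matrices, {\em SIAM J. Matrix Anal. Appl.} 28 (2006), 446--476; arXiv:cs/0310022.

\bibitem{VX}
V. Voroninski and Z. Xu, A strong restricted isometry property, with an application to phaseless compressed sensing, {\em Appl. Comput. Harmon. Anal.} 40 (2016), 386--395; arXiv:1404.3811.

\bibitem{Wang}
Y. Wang, Random matrices and erasure robust frames, arXiv:1403.5969.

\bibitem{XuXu}
G. Xu and Z. Xu, On the $\ell_1$-norm invariant convex $k$-sparse decomposition of signals, arXiv:1305.6021.

\end{thebibliography}

\end{document}
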